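\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{smooth}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sm}{\mathbf{Sm}}
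\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\ul}{\underline}
\newcommand{\oM}{\overline{M}}
\newcommand{\tF}{\widetilde{F}}

\begin{document}
\title{Logarithmic extensions of cohomology theories of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14F42; Secondary 14A21, 19D55}
\keywords{logarithmic motivic homotopy theory, blow-up excision, residue sequences, real topological Hochschild homology}
\begin{abstract}
We prove that every cohomology theory of derived schemes satisfying Nisnevich descent, blow-up excision and invariance under the translations of $\P^1$ has a universal extension to all fs log schemes, which is computed by residue sequences. On smooth schemes, these three conditions characterize the effective logarithmic motivic spectra. As an application, we treat real topological Hochschild homology.
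\end{abstract}
\maketitle

\section{Introduction}

Topological Hochschild homology and its real refinement $\THR$ satisfy neither $\A^1$-invariance nor localization. Since the work of Hesselholt-Madsen \cite{HM} and Rognes \cite{Rog}, the standard remedy has been to pass to logarithmic versions, and Binda-Park-{\O}stv{\ae}r \cite{BPO} have built a motivic homotopy theory out of such theories. Hornbostel-Park \cite{HP} established descent for $\THR$ and computed it on projective spaces, with logarithmic representability as a goal. Park \cite{ParkTHR} reached that goal by writing down a logarithmic $\THR$. In each case the logarithmic theory is made by hand from the inner workings of the given one. One would like to know which theories of schemes have a logarithmic version, and what determines it.

\medskip

There has been recent progress for smooth schemes with strict normal crossing boundary. Chen \cite{Chen} proved that an object of the $S^1$-stable category $\logSH^{\eff}(S)$ is determined by its restriction to smooth schemes. He described the theories that occur through colimits over toric modifications of cubes, following \cite{ParkI}. Park \cite{ParkMS} then proved that all $\P^1$-spectra of Annala-Hoyois-Iwasa \cite{AHI} occur, so that $\mathrm{MS}(S)\simeq\logSH(S)$. His proof needs the $\P^1$-deloopings. Neither comparison covers log points, special fibers of semistable families, or other log schemes that are not log smooth over an ordinary base.

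\medskip

The present article removes both restrictions. Call a presheaf $F$ with values in a stable presentable $\infty$-category \emph{admissible} if it satisfies Nisnevich descent and blow-up excision, and if the translations $x\mapsto x+t$ of $\P^1$ act trivially on $F(-\times\P^1)$ up to homotopy. Call a presheaf on log schemes a \emph{logarithmic theory} if it satisfies strict Nisnevich descent, invariance under log blow-ups, and a form of invariance under $\square=(\P^1,\infty)$. See Definitions \ref{adm} and \ref{logth}. Our first main result is the following.

\begin{thmA}
Let $F$ be an admissible presheaf on qcqs derived $S$-schemes. Then there is a logarithmic theory $F^{\log}$ on all qcqs fs log derived $S$-schemes with the following properties.
\begin{enumerate}
\item It agrees with $F$ on schemes with trivial log structure.
\item If the log structure of $X$ is given by arbitrary divisors $D_1,\dots,D_r$, and $X_0$ is obtained by erasing $D=D_r$, then there is a natural cofiber sequence
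\[
F^{\log}(\Th_D(\cO(D)))\to F^{\log}(X_0)\to F^{\log}(X).
\]
\item For every logarithmic theory $F'$, every map from $F$ to the restriction of $F'$ extends uniquely to a map $F^{\log}\to F'$.
\end{enumerate}
\end{thmA}

Here a divisor is any line bundle with a section, and $D$ is its derived zero locus. Locally every fs log scheme has a log blow-up of the form in (2), so the theorem reduces $F^{\log}$ to finitely many values of $F$. The same proof works for smooth schemes, where it has a converse.

\begin{thmB}
For every qcqs scheme $S$, restriction to trivial log structures is an equivalence from $\logSH^{\eff}(S)$ to the $\infty$-category of admissible presheaves of spectra on $\Sm_S$.
\end{thmB}

Full faithfulness is Chen's theorem, which our argument recovers. The description of the image is new, and it implies Park's theorem, see Remark \ref{park}. We apply both results to $\THR$ in Corollary \ref{thr}. We do not treat schemes with non-trivial involution.

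\medskip

Several ingredients have predecessors. Weighted homotopy invariance was introduced in \cite{AHI}. Tang \cite{Tang} constructs Gysin maps from the blow-up used below, given a $\G_m$-equivariant homotopy as extra structure. The triviality of scaling by squares is due to Hoyois \cite{Hoy} in $\mathrm{MS}$, and such scalings are central in \cite{Chen} and \cite{ParkMS}. Our presheaves $Y_\phi$ are charts of Olsson's stack of log structures \cite{Ols}. The two new points are an orthogonality statement (Proposition \ref{orth}), which makes Gysin maps canonical without any extra structure, and a cofinality argument (Proposition \ref{mult}), which produces the functoriality for non-strict morphisms.

\medskip

The article is organized as follows. Section \ref{s2} introduces admissible presheaves on schemes with labelled divisors. Section \ref{s3} studies $\G_m$-weights. Section \ref{s4} extends a theory one divisor at a time, for strict morphisms only. Section \ref{s5} passes to log schemes and proves Theorem \ref{main}, and section \ref{s6} contains the applications.

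\section{Schemes with divisors}\label{s2}

Throughout, $S$ is a qcqs scheme, and presheaves take values in a fixed stable presentable $\infty$-category $\cC$. We write $\map$ for mapping spectra, and $F(X/Y):=\fib(F(X)\to F(Y))$ for a morphism $Y\to X$. We evaluate $F$ on presheaves of spaces by turning colimits into limits. Put $G:=\G_m$. For a $G$-object $Y$, we thus have $F(Y_{hG})=\lim_\Delta F(G^\bullet\times Y)$.

\subsection{Labelled divisors}

Let $\cA:=[\A^1/G]$. A \emph{divisor} $D$ on a derived scheme $X$ is a map $X\to\cA$, i.e., a line bundle $\cO(D)$ with a section. We also write $D$ for the derived zero locus, and $N:=\cO(D)|_D$.

\begin{df}
We treat two settings in parallel.
\begin{enumerate}
\item[(der)] $\cS_r$ is the $\infty$-category of qcqs derived schemes over $\cA^r_S$, of size less than a fixed large cardinal.
\item[(sm)] $\cS_r$ is the full subcategory of those that are smooth over $\cA^r_S$. These are the smooth $S$-schemes with $r$ transversal smooth divisors.
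\end{enumerate}
An object has divisors $D_1,\dots,D_r$, and morphisms pull back the $i$th divisor to the $i$th divisor. Adding an empty divisor embeds $\cS_r$ fully faithfully in $\cS_{r+1}$. We set $\cS:=\bigcup_r\cS_r$, and call the indices $i$ \emph{labels}.
\end{df}

Let $\pi_iX$ be $X$ with $D_i$ replaced by $\emptyset$. Schemes over $X$ carry the pulled back divisors unless stated otherwise, and $D_i$ is regarded as a scheme over $\pi_iX$. Blow-ups are the derived blow-ups of \cite{KR}, which commute with base change. Every scheme we construct is a base change of a smooth stack over $\Z$. Identities between them can therefore be checked in the universal example, where they are classical. For the same reason they lie in $\cS$ in the setting (sm).

We write $\V(L)$ for the total space of a bundle and $\P(L\oplus M)$ for the bundle of lines. For a line bundle $N$ on $D$, put $F(\Th_DN):=F(\P(N\oplus\cO)/\P(N))$. If $D_i=\emptyset$ on $X$, then $\P_X(L\oplus M)$ with $i$th divisor $\P(L)$ is called a \emph{$\square$-bundle} with label $i$, and $\P(M)$ is its \emph{base section}.

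\subsection{Admissible presheaves}

\begin{df}\label{adm}
A presheaf $F$ on $\cS_r$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $F(\emptyset)=0$, and $F$ sends Nisnevich distinguished squares to cartesian squares.
\item[(A2)] $F$ sends the blow-up square of every quasi-smooth closed immersion in $\cS_r$ to a cartesian square.
\item[(A3)] For $a\colon\A^1\times\P^1\to\P^1$, $(t,x)\mapsto x+t$, the two maps of presheaves
\[
a^*,\pr^*\colon F(-\times\P^1)\to F(-\times\A^1\times\P^1)
\]
are homotopic.
\end{enumerate}
Let $\cM_r$ be the stable subcategory generated by the admissible presheaves. Its objects satisfy (A1) and (A2).
\end{df}

No homotopy is chosen in (A3). Restricting to $(t,x)=(1,0)$, we see that (A3) implies
\begin{enumerate}
\item[(H)] the restrictions $i_0^*,i_1^*\colon F(-\times\P^1)\to F$ are homotopic.
\end{enumerate}

\begin{lem}\label{elem}
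Let $F\in\cM_r$, let $Z$ be a divisor on $Y$ with $Y,Z\in\cS_r$, and let $M$ be a line bundle on $Y$. Put $P:=\P(M\oplus\cO)$ and $P':=\P(M(Z)\oplus\cO)$. Then there is a natural equivalence $F(P/P|_Z)\simeq F(P'/P'|_Z)$, compatible with restriction to $Y-Z$.
\end{lem}
\begin{proof}
The elementary transformation gives a scheme $\widetilde P$ that is a blow-up of both $P$ and $P'$, each time along a coordinate section over $Z$. The exceptional divisors $E$ and $E'$ meet in a copy of $Z$, and $E'\to P|_Z$ and $E\to P'|_Z$ are isomorphisms. By (A2), both sides are the total fiber of $F$ on the square formed by $E\cap E'$, $E$, $E'$ and $\widetilde P$.
\end{proof}

Write $\cO(2):=\cO(2[0])$ on $\P^1$. Its canonical section vanishes at $0$ and trivializes the fiber at $1$.

\begin{lem}\label{hirz}
Let $F$ be admissible and $X\in\cS_r$. Then the restriction of $F(X\times\P(\cO(2)\oplus\cO))$ to the fiber over $1$ has a section.
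\end{lem}
\begin{proof}
The bundle is glued from trivial bundles over $\P^1-0$ and $\P^1-\infty$ by the automorphism $x\mapsto s^2x$, where $s$ is the coordinate on $\G_m$. This automorphism is induced by $\mathrm{diag}(s,s^{-1})$, which is a product of elementary matrices over $\Z[s^{\pm1}]$. An upper elementary matrix is a translation, and a lower one is conjugate to a translation. By (A3), the gluing map acts on $F(X\times\G_m\times\P^1)$ as the identity up to homotopy. Mayer-Vietoris now identifies $F(X\times\P(\cO(2)\oplus\cO))$ with $F(X\times\P^1\times\P^1)$, compatibly with restriction to $\P^1-0$.
\end{proof}

\section{Weights}\label{s3}

\subsection{Tame and positive presheaves}

Let $\cS_r^{\Pic}$ be the $\infty$-category of pairs $(X,L)$, where $X\in\cS_r$ and $L$ is a line bundle on $X$. Presheaves on it play the role of presheaves with $G$-action.

\begin{df}
For a presheaf $H$ on $\cS_r^{\Pic}$, put
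\[
\Phi H(X,L):=H(X\times\P^1,L\boxtimes\cO(2)).
\]
Let $\epsilon\colon\Phi H\to H$ be restriction to $1\in\P^1$, and let $\theta\colon H\to\Psi H$ be its cofiber. Let $\Psi^\infty H$ be the colimit of the maps $\theta_{\Psi^nH}\colon\Psi^nH\to\Psi^{n+1}H$. We call $H$ \emph{tame} if $\Psi^\infty H=0$. We call $H$ \emph{positive} if it lies in the stable subcategory generated by the presheaves for which $\epsilon$ is null.
\end{df}

Both classes are stable subcategories. Both are preserved by composition with functors that commute with $(X,L)\mapsto(X\times\P^1,L\boxtimes\cO(2))$ and with its section at $1$.

\begin{prop}\label{orth}
If $T$ is tame and $W$ is positive, then $\map(T,W)=0$.
\end{prop}
\begin{proof}
We may assume that $\epsilon_W$ is null, so that $\theta_W$ has a retraction $\rho$. Put $\rho_0:=\id$ and $\rho_{n+1}:=\rho\circ\Psi(\rho_n)$. By naturality of $\theta$, we have $\rho_{n+1}\theta_{\Psi^nW}\simeq\rho\theta_W\rho_n\simeq\rho_n$. Hence $W\to\Psi^\infty W$ has a retraction. Every composite $T\to W\to\Psi^\infty W$ factors through $\Psi^\infty T=0$, so every map $T\to W$ is null. The same applies to the shifts of $T$.
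\end{proof}

\begin{prop}\label{tame}
A presheaf that is independent of $L$ is tame. For $F\in\cM_r$, the presheaf $T_F(X,L):=F(\P_X(L\oplus\cO))$ is tame.
\end{prop}
\begin{proof}
If $H$ is independent of $L$, then $\epsilon$ has a section, so $\theta$ is null. Moreover, $\Psi H$ is again independent of $L$. This proves the first claim.

For the second, we may assume that $F$ is admissible. Since $\cO(2)\cong\cO(2[1])$, two applications of Lemma \ref{elem} give $\Psi T_F\simeq T_{F_1}$, where $F_1(X):=\Sigma F(X\times\P^1/X\times1)$. The presheaf $F_1$ is a retract of $\Sigma F(-\times\P^1)$, so it is admissible. By induction, $\Psi^nT_F\simeq T_{F_n}$ with $F_n$ admissible. By Lemma \ref{hirz}, all transition maps are null at $(X,\cO)$. Hence $\Psi^\infty T_F$ vanishes whenever $L$ is trivial. It satisfies Mayer-Vietoris and $X$ is qcqs, so it vanishes everywhere.
\end{proof}

\begin{prop}\label{pos}
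Let $P(L)$ be the $m$-fold fiber power of $\P(L\oplus\cO)$ over $X$. For $F\in\cM_r$ and $m,n\geq0$, the presheaf
\[
W(X,L):=F\bigl(P(L)\times_X\V(L^{\oplus n})\,/\,P(L)\bigr)
\]
is positive, where $P(L)$ is embedded by the zero section. For $m=0$, this holds for every presheaf $F$ satisfying \textup{(H)}.
\end{prop}
\begin{proof}
We may assume that $F$ satisfies (H). Put $Y:=\V(L^{\oplus n})$, and let $P'$ be the pull-back of $P(L\boxtimes\cO(2))$ to $Y\times\P^1$. Multiplication by the canonical section of $\cO(2)$ gives a map $Y\times\P^1\to\V((L\boxtimes\cO(2))^{\oplus n})$. It sends $Y\times0$ into the zero section and is the identity over $1$. Hence the composite
\[
\Phi W(X,L)\xrightarrow{\epsilon}W(X,L)\to F(P(L)\times_XY)
\]
factors naturally through the restriction of $F(P'/P'|_{Y\times0})$ to the fiber over $1$. By $2m$ applications of Lemma \ref{elem}, this restriction is
\[
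i_1^*\colon F(Y'\times\P^1/Y'\times0)\to F(Y'),\qquad Y':=P(L)\times_XY,
\]
which is null by (H). The map $W(X,L)\to F(Y')$ has a natural retraction, so $\epsilon$ is null.
\end{proof}

\subsection{Hyperbolic localization}

In the rest of this section and in the next, fix $m\geq0$ and write $F_G(Y):=F(((\P^1)^m\times Y)_{hG})$, where $G$ acts on each $\P^1$ with weight $\pm1$. The sign is irrelevant, by the automorphism $x\mapsto1/x$.

\begin{cor}\label{whi}
Let $F\in\cM_r$, and let $G$ act trivially on $X\in\cS_r$. If $G$ acts on $\A^n$ with all weights $1$ or all weights $-1$, then $F_G(X\times\A^n)\to F_G(X\times0)$ is an equivalence. For $m=0$, it suffices that $F$ satisfies \textup{(A1)} and \textup{(H)}.
\end{cor}
\begin{proof}
After inverting $G$, we may assume that the weights are $1$. Let $W$ be as in Proposition \ref{pos}, and let $h$ be the presheaf of spaces $(Y,L)\mapsto\Map(Y,X)$. For $c\in\cC$, the presheaf $h\otimes c$ is independent of $L$. By Propositions \ref{orth} and \ref{tame}, $\map(h\otimes c,W)=0$ for all $c$, so $W(h)=0$. The map $(X,\cO)\to h$ is Zariski locally surjective, with \v{C}ech nerve $(X\times G^\bullet,\cO)$. Hence $W(h)$ is the fiber of the map in the statement.
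\end{proof}

Let $t$ be a section of a vector bundle $\cE$ on $X\in\cS_r$, with derived zero locus $Z$. In the setting (sm), we assume that $Z\in\cS_r$ has the expected codimension. Put
\[
\Def:=\{(u,z)\in\V(\cE)\times\A^1: t=zu\},\quad Y^+:=\{z=0\},\quad Y^-:=\{u=0\}.
\]
Thus $Y^+=\V(\cE)|_Z$ and $Y^-=Z\times\A^1$. Let $G$ act with weight $1$ on $u$ and weight $-1$ on $z$.

\begin{prop}\label{hyp}
For $F\in\cM_r$ and either choice of sign, the restriction
\[
F_G(\Def/Y^\pm)\to F_G\bigl((\Def-Y^\mp)/(Y^\pm-Y^\mp)\bigr)
\]
is an equivalence.
\end{prop}
\begin{proof}
Suppose first that $\cE$ has rank one. By Zariski descent we may assume $\cE=\cO$. The two cases are then symmetric, and we treat the upper sign. Let $B$ be the blow-up of $X\times\A^1_z$ along $Z\times0$, with exceptional divisor $E$. Its two charts are $\Def$ and $B-Y^-=X\times\A^1_v$, where $v=1/u$. We have $E\cap\Def=Y^+$ and $E-Y^-=Z\times\A^1_v$. By Zariski descent, it suffices to show that
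\[
F_G(B/E)\to F_G(X\times\A^1_v/Z\times\A^1_v)
\]
is an equivalence. By (A2), the source is $F_G(X\times\A^1_z/Z\times0)$. By Corollary \ref{whi}, both sides restrict to $F_G(X/Z)$ by an equivalence.

In general, let $X'$ be the blow-up of $X$ along $Z$, with exceptional divisor $Z'$. Form $\Def'$ and $Y'^\pm$ for the divisor $Z'$. Then $\Def'$ is the blow-up of $\Def$ along $Y^-$, with exceptional divisor $Y'^-=Z'\times\A^1$, and $Y'^+$ is the blow-up of $Y^+$ along $Z$. For the lower sign, passing to $\Def'$ changes neither side, by (A2). For the upper sign, it does not change the target. It changes the source by the difference between $F_G(Z\times\A^1/Z)$ and $F_G(Z'\times\A^1/Z')$, and these vanish by Corollary \ref{whi}. So we are reduced to rank one.
\end{proof}

\section{Residue sequences}\label{s4}

\subsection{Adding a divisor}

\begin{const}\label{gys}
Let $F\in\cM_r$. For $(X,L)\in\cS^{\Pic}_{r+1}$, put $X_0:=\pi_{r+1}X$ and $D:=D_{r+1}$. Let $B$ be the blow-up of $\V_{X_0}(L)$ along $D$, embedded in the zero section. Its exceptional divisor is $E=\P_D(N\oplus L)$. The strict transform of the zero section is a copy of $X_0$, which meets $E$ in $D=\P(N)$. By (A2), there is a fiber sequence $W\to R\to T$ of presheaves on $\cS_{r+1}^{\Pic}$, where
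\[
W:=F(\V(L)/X_0),\qquad R:=F(B/X_0),\qquad T:=F(E/D).
\]
Here $W$ is positive by Proposition \ref{pos}. The presheaf $T$ is tame by Proposition \ref{tame}, applied to $(D,L\otimes N^{-1})$. By Proposition \ref{orth}, the space of sections $\sigma$ of $R\to T$ is contractible.

Now take $L=\cO$, and restrict to $X_0\times\{1\}\subset B$. We obtain the \emph{Gysin map}
\[
F(\Th_DN)=T(X,\cO)\xrightarrow{\sigma}F(B/X_0)\to F(X_0).
\]
Let $F^+(X)$ be its cofiber. This is a presheaf on $\cS_{r+1}$, and it restricts to $F$ on $\cS_r$.

The functors sending $X$ to $X_0$, $D$ and $\P_D(N\oplus\cO)$ preserve Nisnevich squares, blow-up squares and products with smooth schemes. Hence $F^+\in\cM_{r+1}$. The section $\sigma$ is functorial in $F$. Indeed, the mapping spectrum from the functor $F\mapsto T$ to the functor $F\mapsto W$ is an end of spectra that vanish by Proposition \ref{orth}. So $F\mapsto F^+$ is an exact functor.

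Starting from $F\in\cM_0$ and iterating, we obtain a presheaf $\tF$ on $\cS$.
\end{const}

\begin{prop}\label{props}
Let $F\in\cM_0$, and let $i$ be a label.
\begin{enumerate}
\item On each $\cS_r$ there is a natural cofiber sequence
\[
\tF(\Th_{D_i}N_i)\to\tF(\pi_iX)\to\tF(X).
\]
\item $\tF$ inverts the base section of every $\square$-bundle with label $i$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $r=i$ this is the definition. Let $\gamma$ be one of the functors sending $X$ to $\pi_iX$, $D_i$ or $\P(N_i\oplus\cO)$. The schemes $B$ and $E$ formed for a larger label commute with $\gamma$. By uniqueness of $\sigma$, we get $(H\gamma)^+\simeq H^+\gamma$, naturally in $H$ and $\gamma$. So the exact functor $(-)^+$ carries the sequence on $\cS_r$ to a sequence of the same form on $\cS_{r+1}$.

(2) By Zariski descent we may assume that the bundle is $X\times\P^1$, with divisor $X\times0$ and base section $X\times\infty$. The property passes from $\cS_r$ to $\cS_{r+1}$ for $r\geq i$, since it holds for the three terms from which $(-)^+$ is built. So assume $X\in\cS_{i-1}$.

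Pull back $W\to R\to T$ along $(X,L)\mapsto(X\times\P^1,L)$. The pull-backs of $T$ and $W$ are again tame and positive, so the section is still unique. The formula $([x_0:x_1],s)\mapsto[x_0:x_1s]$ defines a natural retraction $q\colon B\to E$, which sends the strict transform of the zero section to $\P(N)$. Hence $\sigma\simeq q^*$. For $L=\cO$ and $s=1$, the map $q$ is the identity of $X\times\P^1$. So the Gysin map is the inclusion of $\tF(X\times\P^1/X\times\infty)$ in $\tF(X\times\P^1)$, and the claim follows.
\end{proof}

\subsection{Deformation spaces}

Let $X\in\cS$, and let $J$ be a finite set of labels, with equations $t_i$ for the divisors $D_i$, $i\in J$. Let $k\notin J$ be a label with $D_k=\emptyset$. Form $\Def=\{t_i=zu_i,\ i\in J\}$, and give it the divisors $\{u_i=0\}$ with labels $i\in J$ and $\{z=0\}$ with label $k$. The other divisors are pulled back from $X$. We call this object $\Def^{\log}$. Note that $\{z\neq0\}=X\times G$.

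\begin{df}
A presheaf $H$ on $\cS$ has \emph{property} (K) if the restriction $H(\Def^{\log}_{hG})\to H(\{z\neq0\}_{hG})=H(X)$ is an equivalence for all such data.
\end{df}

\begin{prop}\label{key}
Let $F\in\cM_0$.
\begin{enumerate}
\item $\tF$ has property \textup{(K)}.
\item If $J\neq\emptyset$, then $\tF(\Def^{\log}_{hG})\to\tF(\{u\neq0\}_{hG})$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Proposition \ref{props}(1) allows us to erase a label, at the cost of also treating the divisor and its product with $\P^1$. On $\{u_i=0\}$ and $\{z=0\}$, the action on this $\P^1$ has weight $\pm1$. For $K\subset J$, the locus $\{u_i=0,\ i\in K\}$ is the space $\Def$ for the functions $(t_i)_{i\in J-K}$ on $\bigcap_{i\in K}D_i$.

(1) Erase the labels in $J$. It then suffices to show, for all $m$, that $\tF_G(\Def)\to\tF_G(\Def-Y^+)$ is an equivalence, where $\Def$ still carries the divisor $Y^+$. We check this for $Y^-$ and for the pair $\Def/Y^-$.

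The object $Y^-$ is $Z\times(\A^1,0)$. By Zariski descent, the map for $Y^-$ is a base change of
\[
\tF_G(Z\times(\P^1,0))\to\tF_G(Z\times(\P^1-0)).
\]
Both sides restrict to $\tF_G(Z\times\infty)$ by an equivalence, by Proposition \ref{props}(2) and Corollary \ref{whi}. For the pair, erase the label $k$. The Thom term of the source is built from terms $\tF_G(Y^+/Z)$, which vanish by Corollary \ref{whi}. The Thom term of the target is zero. The remaining map is an equivalence by Proposition \ref{hyp}.

(2) Erase the label $k$. It then suffices to show, for all $m$, that removing $\{u=0\}$ does not change $\tF_G(\Def/Y^+)$ or $\tF_G(Y^+)$. For the pair, erase the labels in $J$ and apply Proposition \ref{hyp}.

For $Y^+=Z\times(\A^1,0)^J$, we need the vanishing of the total fiber of $\tF_G$ on the $J$-cube given by the product of $Z$ and the inclusions $\G_m\to(\A^1,0)$. By Zariski descent we may use the inclusions $\P^1-0\to(\P^1,0)$ instead. Every vertex of this cube restricts to $\tF_G(Z\times\infty^J)$ by an equivalence, again by Proposition \ref{props}(2) and Corollary \ref{whi}. Since $J\neq\emptyset$, the total fiber vanishes.
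\end{proof}

Let $D$ be a further divisor on $X$, assumed smooth and transversal to the others in the setting (sm). Let $\square(X,D)$ be the blow-up of $X\times\P^1$ along $D\times0$, with two new divisors: $X\times\infty$ and the strict transform $\widetilde D$ of $D\times\P^1$. Thus $\square(X,\emptyset)=X\times\square$.

\begin{prop}\label{cube}
For $F\in\cM_0$, the presheaf $\tF$ inverts the inclusion $X\to\square(X,D)$ of the strict transform of $X\times0$.
\end{prop}
\begin{proof}
The exceptional divisor $E$ is a $\square$-bundle over $D$ with base section $E\cap X$. So it suffices to show that $\tF(\square(X,D)/E)\to\tF(X/D)$ is an equivalence. Erase the label of $\widetilde D=D\times\square$, whose normal bundle is $N(-[0])$. The Thom term is the cohomology of $\Th_{D\times\square}(N(-[0]))$ relative to its restriction to $D\times0$. It vanishes by Lemma \ref{elem} and Proposition \ref{props}(2). By (A2), the remaining term is $\tF(X\times\square/D\times0)\simeq\tF(X/D)$.
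\end{proof}

\section{Extension to log schemes}\label{s5}

\subsection{Logarithmic theories}

We describe log structures in the manner of Deligne-Faltings, compare \cite{BV}. The stack $\cA$ is a Zariski sheaf of animated commutative monoids. A \emph{log structure} on a derived scheme $X$ is a Zariski sheaf of discrete commutative monoids $\oM$ on $X$, together with a map of sheaves of animated monoids $\oM\to\cA$ under which only $0$ goes to the empty divisor. A morphism $X\to Y$ of log schemes is a map $f$ of the underlying schemes together with a map $f^{-1}\oM_Y\to\oM_X$ over $\cA$.

A \emph{chart} $P\to\cA(X)$ defines a log structure by dividing out the kernel. A log structure is \emph{fs} if it locally has charts with $P$ fine and saturated. For classical $X$, one recovers the usual Zariski log structure as $\oM\times_\cA\cO$. If $Y$ has a chart $P$, then for every log scheme $T$ we have
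\begin{equation}\label{chart}
\Map(T,Y)\simeq\Map(\ul T,\ul Y)\times_{\Map(P,\cA(T))}\mathrm{Hom}(P,\oM(T)).
\end{equation}
The \emph{log blow-up} of $Y$ along a coherent ideal of $\oM_Y$ is the subfunctor on which the ideal becomes locally principal. By \eqref{chart}, it is locally represented by the derived base change of a toric blow-up.

In the setting (der), let $\cL$ be the $\infty$-category of qcqs fs log derived $S$-schemes. In the setting (sm), let $\cL:=\SmlSm_S$ be the category of smooth $S$-schemes with a relative strict normal crossing boundary. The divisors of an object of $\cS_r$ are a chart by $\N^r$, so we have a functor $u\colon\cS\to\cL$. Let $\cL^{\lab}$ be the full subcategory spanned by its image, whose objects we call \emph{labelled}. By toric resolution, every object of $\cL$ has locally a labelled log blow-up. The log blow-up of a labelled object along $\bigcap_{i\in J}D_i$ is called a \emph{star subdivision}. It is again labelled. The definition of $\square(X,D)$ makes sense for all $X\in\cL$.

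\begin{df}\label{logth}
A presheaf on $\cL$ is a \emph{logarithmic theory} if
\begin{enumerate}
\item[(L1)] it satisfies (A1) for strict Nisnevich squares,
\item[(L2)] it inverts the log blow-ups in $\cL$, and
\item[(L3)] it inverts the projections $\square(X,D)\to X$.
\end{enumerate}
\end{df}

A logarithmic theory satisfies (H), since the points $0$ and $1$ of $\P^1$ lift to $\square$.

\begin{lem}\label{ran}
Let $H$ be a presheaf on $\cL^{\lab}$ that satisfies \textup{(L1)} and \textup{(L3)} and inverts star subdivisions. Then its right Kan extension to $\cL$ is a logarithmic theory.
\end{lem}
\begin{proof}
Colimits of presheaves of spaces are universal. So (L1) and (L2) for a log scheme $Y$ can be checked after pull-back along the maps $T\to Y$ with $T$ labelled. For (L1) this is immediate. For (L2) we may then assume that the ideal has finitely many global generators, and we obtain the sieve on $T$ over which it becomes locally principal.

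Call a sieve on $T$ \emph{dense} if it contains a composite of star subdivisions, for any choices of labels. After splitting the divisors of $T$ into open and closed pieces, the generators come from $\N^r$. Monomial ideals are principalized by iterated blow-ups of strata \cite{Gow}, so our sieve is dense. This applies in particular to the pull-backs of a star subdivision. Hence the dense sieves form a Grothendieck topology on $\cL^{\lab}$.

The composites of star subdivisions are monomorphisms. They are cofinal among the dense sieves, and $H$ inverts them. So for $c\in\cC$, the plus construction of \cite[6.2.2]{HTT} does not change $\Map(c,H)$, which is therefore a sheaf. This proves (L2).

Finally, $\square(-,D)$ preserves log blow-ups. So (L1) and (L2) reduce (L3) to labelled objects.
\end{proof}

\subsection{Multiplicities}

Let $u^*$ denote restriction from $\cL$ to $\cS$. Its right adjoint is given by $u_*H(Y)=H(u^*Y)$, where $u^*Y$ is the presheaf of spaces $T\mapsto\Map(uT,Y)$.

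Fix $Y\in\cS_s$. Let $\Pi$ be the poset of functions $\phi\colon I\to\N^s$ on finite sets of labels $I$, ordered by extension. Let $\Pi^+\subset\Pi$ consist of the functions whose image contains the standard basis $e_1,\dots,e_s$. An element $\phi$ defines a monomial map $\cA^I\to\cA^s$. Let $Y_\phi$ be the presheaf on $\cS$ represented by the stack $\ul Y\times_{\cA^s}\cA^I$ over $\cA^I$. It classifies the maps of log schemes to $Y$ along which the $j$th divisor of $Y$ pulls back to $\sum_i\phi(i)_jD_i$, with $D_i=\emptyset$ for $i\notin I$. For $\phi(i)=e_i$, $1\leq i\leq s$, we get $Y_\phi=Y$.

\begin{prop}\label{mult}
Let $H$ be a Zariski sheaf on $\cS$ with property \textup{(K)}. Then $u_*H(uY)\to H(Y_\phi)$ is an equivalence for every $\phi\in\Pi^+$. In particular, $u^*u_*H\to H$ is an equivalence.
\end{prop}
\begin{proof}
\emph{Step 1: the map $\colim_\Pi Y_\phi\to u^*uY$ is a Zariski local equivalence.} By \eqref{chart}, it is a base change of $\colim_\Pi\oM_\phi\to\oM^s$. Here $\oM(T)$ is the sum over $i$ of the sets of locally constant functions $D_i\to\N$. The subpresheaf $\oM_\phi\subset\oM^s$ consists of the constant section $\phi$ if $D_i=\emptyset$ for all $i\notin I$, and is empty otherwise. For a section of $\oM^s$ over $T$, the poset of those $\phi$ for which it lies in $\oM_\phi(T)$ is empty or has a least element. It is non-empty Zariski locally on $T$. So the map is a locally surjective monomorphism.

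\emph{Step 2: $H$ inverts $Y_\phi\to Y_\psi$ for all $\phi\leq\psi$ in $\Pi^+$.} Suppose first that $\psi$ has just one more label $k$, and that $\psi(k)=\sum_{i\in J}\phi(i)$ for a subset $J\subset I$. Call such an extension \emph{elementary}. The scheme $X:=\ul Y\times_{\cA^s}\A^I$ is an object of $\cS$ with equations for its divisors. Up to Zariski local equivalence, we have
\[
Y_\phi=X_{hG^I},\qquad Y_\psi=(\Def^{\log}_{hG})_{hG^I},
\]
with $\Def^{\log}$ formed from $X$, $J$ and $k$. So the claim follows from (K), applied to the objects $(G^I)^n\times X$.

In general, let $c$ be a function on labels outside the domain of $\psi$ that takes each of the values $e_1,\dots,e_s$ many times. Then $\phi\leq\phi\sqcup c$ and $\psi\leq\psi\sqcup c$ are chains of elementary extensions. So is $\phi\sqcup c\leq\psi\sqcup c$, because each value of $\psi$ is a sum of values of $c$ at distinct labels. The claim follows by two out of three.

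\emph{Step 3: for each $\phi\in\Pi$, the poset $\{\psi\in\Pi^+:\psi\geq\phi\}$ is weakly contractible.} Given a finite subposet, choose $c$ with image $\{e_1,\dots,e_s\}$, on labels that are used neither by $\phi$ nor by the subposet. Then $\psi\leq\psi\sqcup c\geq\phi\sqcup c$ is a null-homotopy of its inclusion.

By Step 3, $\Pi^+$ is cofinal in $\Pi$ and weakly contractible. By Step 1, $u_*H(uY)$ is then the limit of the $H(Y_\phi)$ over $\Pi^+$. By Step 2, this is a diagram of equivalences.
\end{proof}

\begin{prop}\label{unit}
For a logarithmic theory $F'$, the unit $F'\to u_*u^*F'$ is an equivalence.
\end{prop}
\begin{proof}
We first show that $u^*F'$ has property (K). By \eqref{chart}, the sheaf $\oM$ on $\cL$ is the Zariski quotient of $(\A^1,0)$ by $G$. Let $X\in\cS$. By (L3) and Corollary \ref{whi} with $m=0$, the theory $F'$ inverts the map $(X\times(\P^1-0))_{hG}\to(X\times(\P^1,0))_{hG}$. By Zariski descent, it inverts the section $0$ of $X\times\oM\to X$, and hence this projection.

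Let $d_i\in\oM(X)$ be the section given by $D_i$. Let $\Sigma\subset X\times\oM$ be the subsheaf of those $n$ for which the ideal generated by $n$ and the $d_i$, $i\in J$, is locally principal. It is the quotient of a log blow-up of $X\times(\A^1,0)$, so $F'$ inverts $\Sigma\to X$. The quotient of $\Def^{\log}$ by $G$ is the subsheaf $\{n: n\leq d_i\text{ for all }i\in J\}$. This is a retract of $\Sigma$ over $X$, by $n\mapsto\min(n,(d_i)_{i\in J})$. So $F'$ inverts its projection to $X$, and hence the section $n=0$. This is (K).

By Proposition \ref{mult}, the unit is an equivalence on labelled objects. Hence $u_*u^*F'$ is the right Kan extension of $F'|_{\cL^{\lab}}$, which is a logarithmic theory by Lemma \ref{ran}. By (L1) and (L2), the unit is an equivalence everywhere.
\end{proof}

\subsection{The extension theorem}

For a logarithmic theory $F'$, write $F'_r$ for its restriction to $\cS_r$.

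\begin{prop}\label{univ}
Let $F\in\cM_r$, let $F'$ be a logarithmic theory, and put $F\pi(X):=F(X_0)$ for $X\in\cS_{r+1}$. Then the maps
\[
\map(F^+,F'_{r+1})\to\map(F\pi,F'_{r+1})\to\map(F,F'_r)
\]
are equivalences.
\end{prop}
\begin{proof}
Use the notation of Construction \ref{gys}. Let $\beta(X,L)\in\cS_{r+1}$ be $B$, with the strict transform $\widetilde D$ of $\V(L)|_D$ as its last divisor. The normal bundle of $\widetilde D$ is the pull-back of $N\otimes L^{-1}$. In $\cS_{r+1}$ we have natural maps $X_0\to\beta(X,L)$, given by the zero section, and $X\to\beta(X,\cO)$, given by the fiber over $1$.

We claim that $W':=F'(\beta(X,L)/X_0)$ is positive. Let $V:=\V_X(L)$, with all divisors of $X$. Compactify $\beta$ and $V$ to $\bar\beta$ and $\bar V$ by adding the section at infinity as a further divisor. The two compactifications agree away from the zero section of $L$, so $F'(\bar\beta/\beta)\simeq F'(\bar V/V)$. Locally $\bar\beta=\square(X_0,D)$ and $\bar V=X\times\square$, so $F'(\bar\beta/X_0)=F'(\bar V/X)=0$. Therefore $W'\simeq F'(V/X)$, which is positive by Proposition \ref{pos}.

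Let $H$ be either $F\pi$ or $Q:=F(\Th_DN)$. In the first case put $T'(X,L):=F(X_0)$, and in the second put $T':=T$. Then $T'$ is tame. Pull-back along $B\to X_0$, respectively $\widetilde D\to D$, gives a map $\tau\colon T'\to H\beta$. The composite $T'(X,\cO)\to H(\beta(X,\cO))\to H(X)$ is an equivalence.

Let $\alpha\colon H\to F'_{r+1}$ be a map that is null on $\cS_r$. Then $\alpha\beta\circ\tau\colon T'\to F'\beta$ lifts to $W'$, so it is null by Proposition \ref{orth}. Restricting to $L=\cO$ and the fiber over $1$ shows that $\alpha$ is null. The same applies to the shifts of $F'$. So restriction to $\cS_r$ is injective on the homotopy groups of $\map(H,F'_{r+1})$.

Since $Q$ vanishes on $\cS_r$, we get $\map(Q,F'_{r+1})=0$. This gives the first equivalence. The second map is injective on homotopy groups. It also has a section, given by the maps of log schemes $X\to X_0$.
\end{proof}

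\begin{thm}\label{main}
In either setting, let $F$ be an admissible presheaf on $\cS_0$. Then $F^{\log}:=u_*\tF$ is a logarithmic theory with the following properties.
\begin{enumerate}
\item $u^*F^{\log}\simeq\tF$. In particular, $F^{\log}$ restricts to $F$ on $\cS_0$.
\item For $X\in\cS_{r+1}$ with last divisor $D$, there is a natural cofiber sequence
\[
F^{\log}(\Th_DN)\to F^{\log}(X_0)\to F^{\log}(X),
\]
whose second map is induced by $X\to X_0$.
\item For every logarithmic theory $F'$, restriction is an equivalence
\[
\map(F^{\log},F')\xrightarrow{\simeq}\map(F,F'|_{\cS_0}).
\]
\end{enumerate}
In particular, $F\mapsto F^{\log}$ is a fully faithful functor.
\end{thm}
\begin{proof}
Part (1) follows from Propositions \ref{key}(1) and \ref{mult}. So $F^{\log}$ satisfies (L1) on labelled objects, and it satisfies (L3) there by Proposition \ref{cube}.

Let $Y'\to Y$ be the star subdivision of $Y\in\cS_s$ along $J$. Let $\psi\in\Pi^+$ be given by $\psi(i)=e_i$ for $i\leq s$ and $\psi(s+1)=\sum_{i\in J}e_i$. Then $Y'$ is an open substack of $Y_\psi$. Locally on $Y$, the inclusion is $\{u\neq0\}_{hG}\to\Def^{\log}_{hG}$. By Propositions \ref{mult} and \ref{key}(2), we obtain
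\[
F^{\log}(Y)\xrightarrow{\simeq}\tF(Y_\psi)\xrightarrow{\simeq}\tF(Y')\simeq F^{\log}(Y').
\]
The presheaf $F^{\log}$ is right Kan extended from $\cL^{\lab}$, so it is a logarithmic theory by Lemma \ref{ran}.

The sequence in (2) is that of Construction \ref{gys}. Its second map and the map induced by $X\to X_0$ are both the identity on $\cS_r$. So they are homotopic by Proposition \ref{univ}.

For (3), Proposition \ref{unit} and part (1) give
\[
\map(F^{\log},F')\simeq\map(\tF,u^*F')\simeq\lim_r\map(\tF|_{\cS_r},F'_r).
\]
This tower is constant by Proposition \ref{univ}.
\end{proof}

\section{Applications}\label{s6}

\subsection{Logarithmic motivic spectra}

In this subsection we work in the setting (sm). Call a presheaf on $\SmlSm_S$ \emph{local} if it satisfies (L1) and inverts the projections $X\times(\P^n,\P^{n-1})\to X$ for all $n\geq1$. We use the following result of \cite[Theorem 1.3.1]{BPO}. The local presheaves of spectra form $\logSH^{\eff}(S)$. They invert log blow-ups, as well as \emph{admissible blow-ups}, i.e., blow-ups along smooth centers that lie in the boundary and have strict normal crossings with it. Applying this to $\map(c,-)$ gives the same invariance for values in $\cC$.

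\begin{lem}\label{nec}
A local presheaf $F'$ is a logarithmic theory, and its restriction to $\Sm_S$ is admissible.
\end{lem}
\begin{proof}
The log scheme $\square(X,D)$ is the admissible blow-up of the $\square$-bundle $\P(\cO(-D)\oplus\cO)$ along the copy of $D$ at infinity. This gives (L3).

By \cite[Proposition 2.2]{AHI}, it suffices to check (A2) for the origin in $X\times\A^n$. By Zariski descent we may replace $\A^n$ by $(\P^n,\P^{n-1})$. Its blow-up at the origin is a $\square$-bundle over $\P^{n-1}$, whose base section is the exceptional divisor. So $F'$ inverts both closed immersions of the blow-up square.

For (A3), consider the rational map $(t,x)\mapsto x+t$ on $\square\times\P^1$. It is a morphism away from $(\infty,\infty)$. In the coordinates $\tau=1/t$ and $\xi=1/x$, it is $[\tau+\xi:\tau\xi]$. After blowing up $\tau=\xi=0$ and writing $\tau=\xi v$, it becomes $[1+v:\xi v]$. Blowing up $\xi=1+v=0$ then gives a morphism $\bar a\colon Y\to\P^1$. Both blow-ups are admissible, so $F'$ inverts the product of any $X$ with the projection $b\colon Y\to\P^1$. It therefore also inverts the section $0\times\P^1$ of $b$, on which $\bar a$ and $b$ agree. Hence $\bar a^*\simeq b^*$, naturally in $X$. Now restrict to $\A^1\times\P^1\subset Y$.
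\end{proof}

\begin{lem}\label{cons}
A local presheaf $F'$ that vanishes on $\Sm_S$ is zero.
\end{lem}
\begin{proof}
Suppose that $F'$ vanishes on $\cS_r$, and let $X\in\cS_{r+1}$ have last divisor $D$. Locally there is an \'etale map $X\to\A^n_S$ along which the divisors are pulled back from coordinate hyperplanes. As in \cite[section 3, Lemma 2.28]{MV}, we obtain \'etale maps $X\leftarrow V\to D\times(\A^1,0)$ in $\cS_{r+1}$ that are isomorphisms over $D$. The complements of $D$ lie in $\cS_r$. So
\[
F'(X)\simeq F'(D\times(\A^1,0))\simeq F'(D\times(\P^1,0))\simeq F'(D)=0.
\]
We conclude by induction on $r$ and Zariski descent.
\end{proof}

\begin{thm}\label{smooth}
Restriction to $\Sm_S$ is an equivalence from the $\infty$-category of local presheaves on $\SmlSm_S$ to that of admissible presheaves on $\Sm_S$. For presheaves of spectra, the former is $\logSH^{\eff}(S)$.
\end{thm}
\begin{proof}
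Let $F$ be admissible and $X$ labelled. Consider the blow-up square of the origin in $X\times(\P^n,\P^{n-1})$, which lies in $\cS$. The presheaf $\tF$ sends it to a cartesian square, and inverts the inclusion of the exceptional divisor by Proposition \ref{props}(2). Hence it inverts the inclusion of the origin, and $F^{\log}$ is local.

Conversely, let $F'$ be local. By Lemma \ref{nec}, its restriction $F$ is admissible, and Theorem \ref{main}(3) gives a map $F^{\log}\to F'$. This is an equivalence by Lemma \ref{cons}. So the fully faithful functor $F\mapsto F^{\log}$ is essentially surjective onto the local presheaves, and restriction is its inverse.
\end{proof}

\begin{rmk}
Condition (A3) cannot be omitted. Over a field, cdh cohomology with coefficients in the free abelian sheaf on $\P^1$ satisfies (A1) and (A2). But the tautological class on $\P^1$ has different restrictions to $0$ and $1$.
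\end{rmk}

\begin{rmk}\label{park}
Theorem \ref{smooth} implies Park's equivalence $\mathrm{MS}(S)\simeq\logSH(S)$. It exhibits $\logSH^{\eff}(S)$ as a symmetric monoidal localization of the presheaves satisfying (A1) and (A2). By the universal property of inverting $\P^1$, it suffices to show that $a\simeq\pr$ in $\mathrm{MS}(S)$.

For this we use the commutator argument of \cite{AHI}. In $\mathrm{MS}(\A^1_S)$, the object $\P^2/\P^1\simeq(\P^1/\infty)^{\otimes2}$ is invertible. So its automorphisms commute up to homotopy. The displayed equivalence is obtained by blowing up two points at infinity, and is compatible with translations. The translation $(x,y)\mapsto(x+t,y)$ is a commutator of affine transformations, so it acts trivially. Hence $x\mapsto x+t$ acts trivially on $\P^1/\infty$, and so on $\P^1_+$.
\end{rmk}

\subsection{Real topological Hochschild homology}

We now work in the setting (der) with $S=\mathrm{Spec}(\Z)$, and give all rings the trivial involution. Extend $\THR$ from polynomial rings to animated rings by left Kan extension, as a functor to commutative $\THR(\Z)$-algebras in $\Z/2$-spectra. This functor preserves all colimits, by the K\"unneth formula \cite[Proposition 2.1.5]{HP}. It agrees with the usual one on discrete rings, since the equivariant Eilenberg-MacLane functor takes simplicial resolutions to colimits.

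Every \'etale map $A\to B$ of animated rings is a base change of an \'etale algebra over a polynomial ring. So \'etale base change \cite[Proposition 3.2.2, Lemma 3.4.1]{HP} gives $\THR(B)\simeq\THR(A)\otimes_AB$. Hence $\THR$ extends to a Nisnevich sheaf on qcqs derived schemes.

\begin{cor}\label{thr}
The presheaf $\THR$ is admissible. Its universal extension $\THR^{\log}$ to all fs log derived schemes agrees with Park's logarithmic $\THR$ on $\SmlSm_\Z$. If the log structure of $X$ is generated by an arbitrary function with derived zero locus $D$, then there is a cofiber sequence of $\Z/2$-spectra
\[
\THR(\ul X)\to\THR^{\log}(X)\to\Sigma^{\sigma}\THR(D),
\]
where $\sigma$ denotes the sign representation.
\end{cor}
\begin{proof}
Park's theory is a strict Nisnevich sheaf of $\THR(\Z)$-modules that extends $\THR$ and is $(\P^n,\P^{n-1})$-invariant \cite{ParkTHR}. By Lemma \ref{nec}, $\THR$ is admissible on $\Sm_\Z$, as a presheaf of $\THR(\Z)$-modules. Every quasi-smooth closed immersion is locally a base change of $0\to\A^n_\Z$. So the K\"unneth formula gives (A2) and (A3) for all qcqs derived schemes, and Theorem \ref{main} applies.

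The restriction of $\THR^{\log}$ to $\SmlSm_\Z$ is local, by the first paragraph of the proof of Theorem \ref{smooth}. By that theorem it agrees with Park's theory. Finally, the reduced $\THR$ of $\P^1_\Z$ is $\Sigma^{\sigma-1}\THR(\Z)$ by \cite[Theorem 5.1.2]{HP}. So $\THR(\Th_D\cO)\simeq\Sigma^{\sigma-1}\THR(D)$, and the sequence is a rotation of that in Theorem \ref{main}(2).
\end{proof}

By Theorem \ref{main}(3), every natural transformation from an admissible theory to $\THR$ or to its fixed points extends uniquely to all fs log schemes. No compatibility with $\P^1$-deloopings is required.

\begin{exm}
Every localizing invariant $F$ of stable $\infty$-categories is admissible. For (A1) and (A2), see \cite{Khan}. Condition (A3) follows from the projective bundle formula and the isomorphism $a^*\cO(-1)\cong\pr^*\cO(-1)$. Pull-back along $\widetilde D\to D$, followed by push-forward along $\widetilde D\to B$, is a section as in Construction \ref{gys}. By uniqueness, the Gysin map is the push-forward $F(D)\to F(X_0)$. For topological Hochschild homology of a discrete valuation ring, we thus recover the cofiber sequence of \cite{HM}.
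\end{exm}

\end{document}
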